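\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gho}{\mathrm{Gh}^{1}}
\newcommand{\dGho}{\mathrm{dGh}^{1}}
\newcommand{\sh}[2]{[#1|#2]}
\newcommand{\emp}{{\circ}}
\newcommand{\bl}{\mathsf{b}}
\newcommand{\df}{\mathsf{d}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\tp}{{\mathsf{T}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Wr}{Wr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the classification of integrable boundaries\\ for the dilute ghost algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nurcombe showed that the boundary Yang-Baxter equation for the dilute ghost algebra has five families of solutions, by a computer-assisted case analysis of 110 functional equations. We give a short proof that can be checked by hand. Treating the ghosts as tensor indices, we find that two of the families are exchanged by a symmetry, and that the other three are a single family. Seven tensor equations and the boundary crossing relation show that there are no further solutions. To prove that the remaining two families are solutions, we count zeros of a trigonometric polynomial instead of expanding the equation. We also give a half-page proof of the corresponding theorem for the ghost algebra.
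\end{abstract}

\tableofcontents

\section{Introduction}\label{s:intro}
A lattice loop model on a strip is built from a bulk face operator $R(u)$, and a boundary face operator $K(u)$ for each edge of the strip. Once an integrable $R$ has been chosen, commuting transfer tangles are obtained \cite{Sklyanin,BPO} from solutions of the \textit{boundary Yang-Baxter equation} (BYBE)
\begin{align}
R(u-v)K(u)R(u+v)K(v)=K(v)R(u+v)K(u)R(u-v). \label{eq:BYBE}
\end{align}
Which solutions exist depends on what strings are allowed to do at the boundary.

For the dilute bulk face operator of Nienhuis \cite{Nienhuis} and Izergin and Korepin \cite{IK}, Yung and Batchelor \cite{YB} found two solutions in which no string meets the boundary. Dubail, Jacobsen and Saleur \cite{DJS} obtained more by adding a blob, and de Gier, Lee and Rasmussen \cite{dGLR} studied solutions in which single strings may end on the boundary. For the associated vertex model, Kim \cite{Kim} found non-diagonal solutions, and Lima-Santos \cite{LS} classified the regular ones.

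In \cite{Ghost}, Nurcombe introduced the ghost algebra and the dilute ghost algebra, where the weight of a string with both ends on the boundary depends on the parities of its endpoints. The main theorem of that paper, \cite[Thm.~5.2]{Ghost}, classifies the solutions of \eqref{eq:BYBE} in the dilute ghost algebra into five families. Its proof uses Mathematica to expand \eqref{eq:BYBE} into 110 equations for ten functions, solves these along a tree of cases with twelve leaves, and substitutes the results back into the whole system. We are not aware of any other proof.

In this paper, we prove the same theorem without that expansion. First, the parity of an endpoint is regarded as a tensor index. Three of the five families then become one, cut out by two conditions on a $2\times 2$ matrix. Second, the two weights that involve no boundary connections are combined into one function $L(u,w)$, in terms of which the few equations that we need are solved by separating variables. Third, the difference of the two sides of \eqref{eq:BYBE} is, for each candidate solution, a trigonometric polynomial in $u$ with twelve zeros that can be read off from identities on a single node. Its leading terms cancel, so its degree is at most five for one family and at most six for the other. This finishes the first family, and a symmetry reduces the second to two one-line checks.

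Several of the ingredients are known. Replacing ghosts by labels is due to Nurcombe \cite{Ghost,Label}, and the seven coefficients that we extract are tensor forms of coefficients used in \cite{Ghost}. Boundary unitarity and boundary crossing are standard \cite{GZ,BPO}, as is the practice of proving identities of this kind by counting zeros. For the observation that such relations imply the BYBE at special points, see for example Quano \cite[\S 3]{Quano}. We use none of the earlier classifications.

Section \ref{s:algebras} recalls the algebras in the form that we need. Section \ref{ss:dense} treats the fully-packed model, recovering \cite[Thm.~5.1]{Ghost}, and Section \ref{ss:dilute} states and proves the main theorem. Section \ref{s:discussion} describes what the proof gives for more general boundary weights.

\subsection{Terminology and notation}\label{ss:notation}
A \textit{sinusoid} is a linear combination of $\cos w$ and $\sin w$, and a dot denotes its derivative. A sinusoid $f$ is determined by its values at two points that are distinct modulo $\pi$. In particular,
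\begin{align}
f(u)\sin(u+w)+f(-u)\sin(u-w)=f(w)\sin 2u. \label{eq:interp}
\end{align}
The Wronskian $\Wr(f,g)=f\dot g-\dot f g$ of two sinusoids is a constant, which is zero exactly when they are linearly dependent. A \textit{trigonometric polynomial} of degree at most $n$ is a linear combination of the functions $e^{iku}$ with $|k|\le n$. Unless it is zero, it has at most $2n$ zeros modulo $2\pi$.

We assume no regularity of $K$. The phrase \textit{for almost all $u$} means for all $u$ in the domain of $K$ outside finitely many classes modulo $\pi$. The BYBE is homogeneous, so any multiple $b(u)K(u)$ of a solution is a solution. When we say that every solution is a multiple of one in a given list, we mean that this holds for almost all $u$. Some such convention is implicit in \cite{Ghost}, since any $K$ supported at one point solves \eqref{eq:BYBE}. For meromorphic $K$, the conclusion is an identity of meromorphic functions. In proving such a statement, we discard the zeros of $K$, and may assume that the remaining domain meets infinitely many classes modulo $\pi$. We discard finitely many further classes whenever convenient.

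Throughout, $s=u+v$ and $t=u-v$. Coefficients of $K$ written without an argument are evaluated at $u$, and primed coefficients are evaluated at $v$. We write $E(u,v)$ for the left side of \eqref{eq:BYBE} minus the right side.

\section{The ghost algebra and the dilute ghost algebra}\label{s:algebras}
The BYBE for the top boundary lies in the one-boundary algebra on two nodes, $\Gho_2$ or $\dGho_2$, so we only describe these. The bottom boundary is its mirror image.

\subsection{Diagram basis}
A $\dGho_2$-diagram has two nodes on each side of a rectangle, whose top edge is the boundary. Each node is empty, or is joined by a string to another node or to the boundary, and strings do not cross. The $\Gho_2$-diagrams are those without empty nodes.

In \cite{Ghost}, the boundary also carries ghosts, counted modulo 2 in each of the intervals into which the strings cut it, and the total number of ghosts and string endpoints on the boundary is even. Numbering these from the left gives each endpoint a parity. The parities determine the ghosts in all but the last interval, and evenness determines the last. We may therefore forget the ghosts, and label each endpoint freely as odd or even \cite{Label}.

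Let $V=\C^2$, with coordinates in the order (odd, even). The \textit{shape} of a diagram is the diagram without its labels. A shape with $k$ endpoints on the boundary then has a coefficient in $V^{\otimes k}$, whose factors are ordered from left to right along the boundary. We write a shape by listing its left nodes and then its right nodes, each from top to bottom. Here $\emp$ is an empty node, $\bl$ is a node joined to the boundary, and $\df$ is a node joined to the opposite side. For example, in $\sh{\bl\df}{\df\emp}$ the upper left node is joined to the boundary, and the lower left node is joined to the upper right node.

\subsection{Multiplication}
Diagrams are multiplied by concatenation, and the product is zero if a string meets an empty node. Endpoints keep their parities, because each factor contributes an even number of ghosts and endpoints, and each removed endpoint is replaced by a ghost. A loop is replaced by a factor of $\beta$. An arc whose left and right endpoints lie on the boundary with labels $i$ and $j$ is replaced by $G_{ij}$, where
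\begin{align}
G=\begin{pmatrix}\alpha_3&\alpha_1\\ \alpha_2&\alpha_3\end{pmatrix}.
\end{align}
We identify $V\otimes V$ with the $2\times2$ matrices, so that $x\otimes y=xy^\tp$, and set
\begin{align}
\form{x}{y}=x^\tp Gy, \qquad \vartheta(B)=\sum_{i,j}B_{ij}G_{ij}.
\end{align}
Thus, on one node, the product of $B\sh{\bl}{\bl}$ and $B'\sh{\bl}{\bl}$ is $BGB'\sh{\bl}{\bl}$, while joining the two strings of $B\sh{\bl}{\bl}$ to each other gives $\vartheta(B)$. An element on one node, such as $K(u)$, acts on the upper node and as the identity on the lower node.

Let
\begin{align}
A_1=\alpha_1^2+\alpha_2^2-2\alpha_3^2,\qquad A_2=\alpha_1\alpha_2-\alpha_3^2,\qquad
C_0=\begin{pmatrix}-\alpha_3&\alpha_1\\ \alpha_2&-\alpha_3\end{pmatrix}.
\end{align}
The parameters in \cite{Ghost} are generic. All that we require of $G$ is $\alpha_3(\alpha_1-\alpha_2)A_1A_2\neq0$. Since $C_0=A_2G^{-1}$, a nonzero matrix $C$ satisfies $CGC=\kappa C$ for some $\kappa\in\C$ exactly when it has one of the forms
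\begin{equation}\label{eq:ranks}
\begin{aligned}
C&=\xi\otimes\eta, &\qquad \vartheta(C)&=\form{\xi}{\eta}, &\qquad \kappa&=\form{\eta}{\xi}=\tr(CG);\\
C&=c\,C_0, & \vartheta(C)&=cA_1, & \kappa&=cA_2.
\end{aligned}
\end{equation}

\section{Loop models}\label{s:loop}
In both models, $e$ denotes the Temperley-Lieb diagram that joins the two left nodes to each other, and the two right nodes to each other.

\subsection{Ghost algebra}\label{ss:dense}
Up to normalisation, the bulk face operator is $R(u)=\sin(\lambda-u)+\sin(u)\,e$, where $\beta=2\cos\lambda$ and $\sin\lambda\ne0$. The boundary face operator is $K(u)=a(u)\sh{\df}{\df}+B(u)\sh{\bl}{\bl}$.

\begin{theorem}[Nurcombe]\label{thm:dense}
The solutions of the BYBE in $\Gho_2$ are the multiples of
\begin{align}
a(u)=\frac{k+\vartheta(C)\cos2u-\kappa\cos(2u-\lambda)}{2\sin\lambda\sin2u},\qquad B(u)=C, \label{eq:densesol}
\end{align}
where $k\in\C$. In Solution I, $\det C=0$ and $\kappa=\tr(CG)$. In Solution II, $C=-C_0$, $\vartheta(C)=-A_1$ and $\kappa=-A_2$.
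\end{theorem}

\begin{proof}
The coefficient of $\sh{\bl\bl}{\bl\bl}$ in $E$ is $\sin(\lambda-t)\sin s\,(B\otimes B'-B'\otimes B)$. Hence a solution has $B(u)=b(u)C$ for almost all $u$, with $C$ constant. For any $K$ of this form, $K(u)$ commutes with $K(v)$, and $eK(u)e=(\beta a+\vartheta(C)b)e$. Expanding the two bulk face operators therefore gives $E=eX-Xe$, where $X$ has shape $\sh{\bl\df}{\bl\df}$ and coefficient
\begin{align}
\Big(\sin\lambda\,(ab'\sin2u-a'b\sin2v)+\vartheta(C)\,bb'\sin t\sin s\Big)C+bb'\sin t\sin(\lambda-s)\,CGC.
\end{align}
Since $eX$ and $Xe$ have different shapes, the BYBE says that this matrix is zero. If $bC=0$ for almost all $u$, we have Solution I with $C=0$. Otherwise $CGC=\kappa C$, so \eqref{eq:ranks} applies. The equation is then $b'F(u)=bF(v)$, where
\begin{align}
F(u)=2a\sin\lambda\sin2u-b\big(\vartheta(C)\cos2u-\kappa\cos(2u-\lambda)\big).
\end{align}
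This says that $F=kb$ for a constant $k$, which is \eqref{eq:densesol}.
\end{proof}

\subsection{Dilute ghost algebra}\label{ss:dilute}
We now put $\beta=-2\cos4\phi$ and $\lambda=3\phi$. All that we require of $\phi$ is $\sin4\phi\sin6\phi\neq0$.

\subsubsection{Bulk face operator}
Let $\Pi_k$ be the part of the identity with $k$ occupied nodes on each side, and let $S=\sh{\df\emp}{\emp\df}+\sh{\emp\df}{\df\emp}$. Let $U$ be the diagram whose left nodes are joined to each other and whose right nodes are empty, and let $U^*$ be its mirror image. Thus $e=UU^*$ and $U^*U=\beta\Pi_0$. The bulk face operator of \cite{Nienhuis,IK} is
\begin{align}
R(u)=w_1\Pi_0+w_2\Pi_1+w_3(U+U^*)+w_4S+w_5\Pi_2+w_6e,
\end{align}
where
\begin{equation}
\begin{aligned}
w_1&=\sin2\phi\sin\lambda+\sin u\sin(\lambda-u), &\qquad w_4&=\sin u\sin(\lambda-u),\\
w_2&=\sin2\phi\sin(\lambda-u), & w_5&=\sin(2\phi-u)\sin(\lambda-u),\\
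w_3&=\sin2\phi\sin u, & w_6&=\sin u\sin(u-\phi).
\end{aligned}
\end{equation}
Let $\Omega=\Pi_0+U$ and $\Omega^*=\Pi_0+U^*$. Let $J_1$ and $J_2$ act on the upper and lower node respectively, by $+1$ if it is empty and by $-1$ if it is occupied. Directly from the weights,
\begin{gather}
R(0)=\sin2\phi\sin\lambda,\qquad R(\lambda)=\sin2\phi\sin\lambda\ \Omega\Omega^*, \label{eq:special}\\
R(u+\pi)=J_1R(u)J_2=J_2R(u)J_1. \label{eq:period}
\end{gather}
We also use the standard local inversion relation
\begin{align}
R(u)R(-u)=w_5(u)w_5(-u). \label{eq:inversion}
\end{align}
It is immediate on $\Pi_1$. On $\Pi_0+\Pi_2$, it amounts to the identities $w_5(u)+\beta w_6(u)=w_1(-u)$, $w_5(u)w_6(-u)+w_6(u)w_1(u)=w_3(u)^2$ and $w_1(u)w_1(-u)-\beta w_3(u)^2=w_5(u)w_5(-u)$.

\subsubsection{Boundary face operators}
The general boundary face operator is
\begin{align}
K(u)=a_1\sh{\df}{\df}+a_2\sh{\emp}{\emp}+x\sh{\bl}{\emp}+y\sh{\emp}{\bl}+B\sh{\bl}{\bl}.
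\end{align}
In the notation of \cite{Ghost}, $x=(b_6,b_5)$, $y=(b_7,b_8)$ and $B=\left(\begin{smallmatrix}b_4&b_1\\ b_3&b_2\end{smallmatrix}\right)$. We record $a_1$ and $a_2$ in the function
\begin{align}
L(u,w)=a_1(u)\sin(u+w)+a_2(u)\sin(u-w).
\end{align}
This is a sinusoid in $w$, and $\dot L$ denotes its derivative in $w$. By \eqref{eq:interp}, any sinusoid may be prescribed when $\sin 2u\neq0$, and
\begin{align}
a_1(u)=\frac{L(u,u)}{\sin2u},\qquad a_2(u)=\frac{L(u,-u)}{\sin2u}.
\end{align}
For $\sigma,\tau\in\C$, let $p(w)=\sigma\cos w+\tau\sin w$ and $P(\psi)=2\sigma\tau\cos\psi+(\sigma^2-\tau^2)\sin\psi$, and set
\begin{align}
P_1=P(\phi),\qquad P_3=P(-3\phi),\qquad H=P_1G+P_3G^\tp.
\end{align}

\begin{theorem}[Nurcombe]\label{thm:dilute}
The solutions of the BYBE in $\dGho_2$ are the multiples of the following five, where $\xi=(\mu,\nu)\in V$ and $\alpha=\form{\xi}{\xi}$. Solution I has $x=y=\xi$, $B=\sin(u-\frac\phi2)\,\xi\otimes\xi$ and
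\begin{align}
L(u,w)=-\frac{\sin(w-\frac{3\phi}2)}{\sin\phi}-\alpha\,\frac{\cos(2u-2\phi)-\cos\phi}{2\sin2\phi}\,\sin\big(w-\tfrac\phi2\big).
\end{align}
Solution II has $x=-y=\xi$, $B=\cos(u-\frac\phi2)\,\xi\otimes\xi$ and
\begin{align}
L(u,w)=\frac{\cos(w-\frac{3\phi}2)}{\sin\phi}-\alpha\,\frac{\cos(2u-2\phi)+\cos\phi}{2\sin2\phi}\,\cos\big(w-\tfrac\phi2\big).
\end{align}
The other three have the form
\begin{align}
x=y=0,\qquad B(u)=C,\qquad L(u,w)=m\,p(u-\phi)\,p(w). \label{eq:evenform}
\end{align}
In Solution III, $\sigma$ and $\tau$ satisfy $A_1P_1+A_2P_3=0$, and
\begin{align}
C=P_3C_0,\qquad m=A_1.
\end{align}
In Solution IV, $\sigma$ and $\tau$ are arbitrary, and with $(h_1,h_2)=\xi^\tp H$,
\begin{align}
C=\xi\otimes(-h_2,h_1),\qquad m=(\alpha_1-\alpha_2)\alpha.
\end{align}
In Solution V, $\sigma$ and $\tau$ satisfy $A_1P_1P_3+A_2(P_1^2+P_3^2)=0$, and for $c_2,c_3\in\C$,
\begin{align}
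C=(P_1+P_3)\,(f_1,f_2)\otimes(c_3,c_2),\qquad m=(\alpha_1-\alpha_2)(c_2f_1-c_3f_2),
\end{align}
where $f_1=\alpha_1P_3+\alpha_2P_1$ and $f_2=-\alpha_3(P_1+P_3)$.
\end{theorem}

These are the formulas of \cite[Thm.~5.2]{Ghost}, with the same numbering and parameters. Solution V has been multiplied by $4\cos^22\phi$, using $P_1+P_3=2\cos(2\phi)P(-\phi)$.

We begin the proof by reducing the five families to two.

\begin{lemma}\label{lem:shift}
An operator $K$ solves the BYBE with parameter $\phi$ if and only if the operator obtained from it by $(x,y)\mapsto(ix,-iy)$ solves the BYBE with parameter $\phi+\pi$. This takes Solution II to Solution I, with $i\xi$ in place of $\xi$.
\end{lemma}

\begin{proof}
The shift fixes $\beta$ and $w_3$, and negates the other weights. Up to an overall sign, this is the effect on $R$ of conjugation by $\Pi_0+i\Pi_1-\Pi_2$. The same conjugation has the stated effect on $K$. The last claim is read off from the formulas, noting that $\xi\otimes\xi$ and $\alpha$ change sign.
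\end{proof}

We call $K$ an \textit{even operator} if it has the form \eqref{eq:evenform}, with $p\neq0$ and
\begin{align}
\vartheta(C)=mP_3,\qquad CGC=-mP_1C. \label{eq:even}
\end{align}
We will use three properties of $P$:
\begin{gather}
2iP(\psi)=(\sigma+i\tau)^2e^{i\psi}-(\sigma-i\tau)^2e^{-i\psi},\qquad P_3=2p(\tfrac\lambda2)\dot p(\tfrac\lambda2), \label{eq:P}\\
p(v-\phi)p(-u)-p(u-\phi)p(-v)=-P_1\sin t. \label{eq:P1}
\end{gather}
Both sides of \eqref{eq:P1} are antisymmetric in $u,v$ and sinusoidal in each, so it is enough to compare them at $(u,v)=(\frac\pi2,0)$.

\begin{lemma}\label{lem:even}
Solutions III, IV and V are even operators or zero. Every even operator is a multiple of one of Solutions I--V.
\end{lemma}

\begin{proof}
If $p=0$, then Solutions III--V are zero. If $p\neq0$, then $(P_1,P_3)\neq(0,0)$ by \eqref{eq:P}, because $\sin4\phi\ne0$. Hence a nonzero $C$ determines $m$ in \eqref{eq:even}. We go through the possible ranks of $C$, using \eqref{eq:ranks}.

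If $C=0$ and $m\neq0$, then $P_3=0$, so $p$ is proportional to $\sin(w-\frac\lambda2)$ or $\cos(w-\frac\lambda2)$. This is a multiple of Solution I or II with $\xi=0$. If $C=cC_0$ with $c\neq0$, then \eqref{eq:even} reads $cA_1=mP_3$ and $cA_2=-mP_1$, which is Solution III up to scale.

If $C=\xi\otimes\eta$ has rank one, then \eqref{eq:even} reads $\form\xi\eta=mP_3$ and $\form\eta\xi=-mP_1$. These two equations imply
\begin{align}
\xi^\tp H\eta=0,\qquad(\alpha_1-\alpha_2)(\xi_1\eta_2-\xi_2\eta_1)=m(P_1+P_3), \label{eq:rankone}
\end{align}
and follow from \eqref{eq:rankone} when $P_1+P_3\neq0$. Since $\xi^\tp H\xi=(P_1+P_3)\alpha$, Solution IV satisfies \eqref{eq:rankone}. It is therefore an even operator, by continuity in $\sigma$ and $\tau$ if $P_1+P_3=0$. The constraint in Solution V is $\det H=0$. It forces $P_1+P_3\ne0$, since otherwise $H=P_1(G-G^\tp)$ would be invertible. The left kernel of $H$ is then spanned by $(f_1,f_2)$, so Solution V satisfies \eqref{eq:rankone} and is also an even operator. Conversely, $\xi^\tp H\eta=0$ gives a multiple of Solution IV if $\xi^\tp H\neq0$, and of Solution V if $\xi^\tp H=0$.
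\end{proof}

Theorem \ref{thm:dilute} now follows from Propositions \ref{prop:nec} and \ref{prop:suf} below.

\subsubsection{Boundary crossing}
In this subsection, let $z=u-\frac\lambda2$, $r=2z$ and $\bar u=\lambda-u$. We will repeatedly use
\begin{align}
\sin(2\phi-r)=2\sin(\phi-z)\cos(\phi-z),\qquad \sin2\phi\pm\sin r=2\sin(\phi\pm z)\cos(\phi\mp z). \label{eq:factor}
\end{align}

\begin{lemma}\label{lem:crossing}
Let $\sin(\lambda-r)\ne0$ and $\rho\in\C$. Each of the crossing relations
\begin{align}
R(r)K(u)\Omega=\rho\sin(\lambda-r)K(\bar u)\Omega,\qquad \Omega^*K(u)R(r)=\rho\sin(\lambda-r)\Omega^*K(\bar u) \label{eq:crossing}
\end{align}
is equivalent to the system
\begin{gather}
\rho B(\bar u)=\sin(2\phi-r)B,\quad \rho x(\bar u)=x\sin2\phi+y\sin r,\quad \rho y(\bar u)=y\sin2\phi+x\sin r, \label{eq:cr0}\\
\rho L(\bar u,\tfrac\lambda2)=(\sin2\phi-\sin r)L(u,\tfrac\lambda2)-\vartheta(B)\sin r\sin(\phi-z), \label{eq:cr1}\\
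\rho\dot L(\bar u,\tfrac\lambda2)=(\sin2\phi+\sin r)\dot L(u,\tfrac\lambda2)-\vartheta(B)\sin r\cos(\phi-z). \label{eq:cr2}
\end{gather}
If $E(u,\bar u)=0$ and $K(\bar u)\neq0$, then these hold for some $\rho$.
\end{lemma}

\begin{proof}
We have $K\Omega=a_1U+a_2\Pi_0+x\sh{\bl\emp}{\emp\emp}+y\sh{\emp\bl}{\emp\emp}+B\sh{\bl\bl}{\emp\emp}$. The last three shapes give \eqref{eq:cr0}. The coefficients of $U$ and $\Pi_0$ in $R(r)K\Omega$ are
\begin{align}
\hat a_1=w_5a_1+w_6\big(\beta a_1+\vartheta(B)\big)+w_3a_2,\qquad \hat a_2=w_3\big(\beta a_1+\vartheta(B)\big)+w_1a_2,
\end{align}
with weights evaluated at $r$. The product-to-sum formulas give
\begin{align*}
w_6\sin(\lambda-z)-w_3\sin z&=-\sin(\lambda-r)\sin r\sin(\phi-z),\\
w_3\sin(\lambda-z)-w_1\sin z&=\sin(\lambda-r)(\sin2\phi-\sin r)\sin z,\\
\sin(2\phi-r)\sin(\lambda-z)-\beta\sin r\sin(\phi-z)&=(\sin2\phi-\sin r)\sin(\lambda+z).
\end{align*}
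Hence $\hat a_1\sin(\lambda-z)-\hat a_2\sin z$ is $\sin(\lambda-r)$ times the right side of \eqref{eq:cr1}. Replacing $(z,a_2)$ by $(z+\frac\pi2,-a_2)$ in this identity fixes $\hat a_1$ and negates $\hat a_2$. It shows that $\hat a_1\cos(\lambda-z)-\hat a_2\cos z$ is $\sin(\lambda-r)$ times the right side of \eqref{eq:cr2}. These two linear combinations are independent, and when applied to $a_1(\bar u)$ and $a_2(\bar u)$ they give $L(\bar u,\frac\lambda2)$ and $\dot L(\bar u,\frac\lambda2)$. This deals with the first relation. The second gives the same system with $x$ and $y$ exchanged, which leaves it unchanged.

Finally, by \eqref{eq:special}, $E(u,\bar u)=0$ says that
\begin{align}
\big(R(r)K(u)\Omega\big)\big(\Omega^*K(\bar u)\big)=\big(K(\bar u)\Omega\big)\big(\Omega^*K(u)R(r)\big).
\end{align}
No strings pass between the two factors on either side, so these are tensor products. Since $\Omega^*K(\bar u)\neq0$, the first factor on the left is a multiple of the first factor on the right.
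\end{proof}

Suppose in particular that $x=y=0$, $B=C$ and $L(u,w)=k(u)p(w)$, where $k$ is a sinusoid, and take $\rho=\sin(2\phi-r)$. Then \eqref{eq:cr0} holds. Cancel $\sin(\phi-z)$ from \eqref{eq:cr1} and $\cos(\phi-z)$ from \eqref{eq:cr2}, using \eqref{eq:factor}, and apply \eqref{eq:interp} and its $w$-derivative to $f(z)=k(\frac\lambda2+z)$ at $w=\phi$. The two equations become
\begin{align}
2\,p(\tfrac\lambda2)\,\dot k(\tfrac\lambda2+\phi)=\vartheta(C)=2\,\dot p(\tfrac\lambda2)\,k(\tfrac\lambda2+\phi).
\end{align}
The outer expressions are equal exactly when $p$ and $k(\,\cdot+\phi)$ have zero Wronskian. For $p\neq0$, crossing with this $\rho$ therefore holds if and only if, for some $m\in\C$,
\begin{align}
k(u)=m\,p(u-\phi),\qquad\vartheta(C)=mP_3. \label{eq:evencrossing}
\end{align}

\subsubsection{Necessity}
Write $W_j=w_j(s)$ and $F=a_1B'+a_1'B+BGB'$. Table \ref{tab:M} lists some coefficients of $M=K(u)R(s)K(v)$. Each entry is found by choosing a square of $R(s)$ compatible with the two lower nodes, and there are never more than two that contribute. The coefficients of $M'=K(v)R(s)K(u)$ are obtained by exchanging primed and unprimed letters.

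\begin{table}[ht]
\centering
\caption{Coefficients of $M=K(u)R(u+v)K(v)$.}\label{tab:M}
\vspace{2mm}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l||c|l|}
\hline
Shape & Coefficient & Shape & Coefficient\\ \hline
$\sh{\bl\bl}{\bl\bl}$ & $W_6\,B\otimes B'$ & $\sh{\bl\df}{\bl\df}$ & $W_5F+W_2\,x\otimes y'$\\
$\sh{\bl\bl}{\emp\bl}$ & $W_6\,B\otimes x'$ & $\sh{\bl\df}{\df\emp}$ & $W_4\,a_1'x$\\
$\sh{\bl\bl}{\bl\emp}$ & $W_3\,B\otimes y'+W_4\,x\otimes B'$ & $\sh{\bl\df}{\emp\df}$ & $W_5(a_1x'+BGx')+W_2\,a_2'x$\\
$\sh{\bl\emp}{\bl\emp}$ & $W_2F+W_1\,x\otimes y'$ & $\sh{\df\emp}{\df\emp}$ & $W_2\,a_1a_1'$\\
$\sh{\bl\emp}{\emp\bl}$ & $W_4\,a_2'B+W_3\,x\otimes x'$ & $\sh{\df\emp}{\emp\df}$ & $W_4\,a_1a_2'$\\
$\sh{\emp\bl}{\bl\emp}$ & $W_4\,a_2B'+W_3\,y\otimes y'$ & $\sh{\emp\df}{\emp\df}$ & $W_2\,a_2a_2'+W_5\form{y}{x'}$\\
$\sh{\emp\bl}{\emp\bl}$ & $W_6\,y\otimes x'$ & & \\ \hline
\end{tabular}
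\end{table}

We have $E=R(t)M-M'R(t)$. The terms $\Pi_0$, $U$, $U^*$ and $e$ of $R(t)$ cannot contribute to a shape in the table. After removing a factor of $\sin(\lambda-t)$, $R(t)$ thus acts as $\sin(2\phi-t)$ on a side with two occupied nodes, and as $\sin2\phi+S\sin t$ on a side with one. Set
\begin{align}
n(u)=\sin\big(u-\tfrac\phi2\big),\qquad q(u)=\frac{\cos(2u-2\phi)-\cos\phi}{2\sin2\phi}=-\frac{n(u)\sin(u-\frac{3\phi}2)}{\sin2\phi},
\end{align}
and note that
\begin{align*}
\sin t\sin(2\phi-s)&=\sin2\phi\,\big(q(u)-q(v)\big),\\
\sin(2\phi-t)\sin s-\sin t\sin(2\phi-s)&=\sin2\phi\sin2v,\\
W_1-W_6&=2\cos\phi\sin(\lambda-s)\sin(s+\phi),\\
\Wr\big(L(u,\cdot),L(v,\cdot)\big)&=(a_1a_1'-a_2a_2')\sin t+(a_2a_1'-a_1a_2')\sin s.
\end{align*}
Setting the coefficients of the following shapes in $E$ to zero, and cancelling sines, we obtain
\begin{align}
\sh{\bl\bl}{\bl\bl}:&\quad B\otimes B'=B'\otimes B, \label{eq:A}\\
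\sh{\bl\df}{\bl\df}:&\quad \sin(2\phi-s)(BGB'-B'GB)+\sin2\phi\,(x\otimes y'-x'\otimes y)=0, \label{eq:B}\\
\sh{\emp\bl}{\emp\bl}:&\quad \sin(s-\phi)(y\otimes x'-y'\otimes x)+\sin t\,(x\otimes x'-y'\otimes y)=0, \label{eq:C}\\
\sh{\bl\bl}{\emp\bl}:&\quad \sin(2\phi-t)\sin(s-\phi)\,B\otimes x'-\sin t\sin(\lambda-s)\,x'\otimes B\nonumber\\
&\qquad\qquad=\sin2\phi\ B'\otimes\big(x\sin(s-\phi)+y\sin t\big), \label{eq:D}\\
\sh{\bl\df}{\df\emp}:&\quad L(v,v)\,x-\big(q(u)-q(v)\big)B'Gx=L(u,v)\,x', \label{eq:E}\\
\sh{\df\emp}{\emp\df}:&\quad \Wr\big(L(u,\cdot),L(v,\cdot)\big)=\big(q(u)-q(v)\big)\form{y}{x'}. \label{eq:F}
\end{align}
If $x=y$ takes its values in a fixed line, which includes the case $x=y=0$, we also obtain
\begin{align}
\sh{\bl\emp}{\emp\bl}:\quad L(v,-u)B-L(u,-v)B'-\sin t\,B'GB=\frac{\sin t\sin(s+\phi)}{\sin\phi}\,x\otimes x'. \label{eq:G}
\end{align}
For each fixed $v$, the cancelled factors are nonzero for almost all $u$.

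\begin{proposition}\label{prop:nec}
Every solution of the BYBE is a multiple of Solution I, of Solution II, or of an even operator.
\end{proposition}

\begin{proof}
By \eqref{eq:A}, we may assume $B(u)=b(u)C$ with $C$ constant. Then \eqref{eq:B} gives $x\otimes y'=x'\otimes y$. Transposing this removes the first term of \eqref{eq:C}, so
\begin{align}
x\otimes y'=x'\otimes y,\qquad x\otimes x'=y'\otimes y. \label{eq:xy}
\end{align}
Below, once $\sin(2u)K(u)$ is known to agree with a trigonometric polynomial for almost all $u$, we replace it by that polynomial. The BYBE then holds identically, since it holds on a product of two sets that are infinite modulo $2\pi$.

\medskip\noindent\textbf{Case 1:} $(x,y)\neq(0,0)$ on infinitely many classes modulo $\pi$.

\noindent Fix $v$ with $(x',y')\neq(0,0)$. If one of $x'$ and $y'$ were zero, \eqref{eq:xy} would give $x=y=0$ for almost all $u$. So both are nonzero. The first equation of \eqref{eq:xy} now gives $(x,y)=g(u)(x',y')$, and the second gives $y'=\pm x'$. By Lemma \ref{lem:shift}, we may assume that $x=y=g(u)\xi$ with $\xi\neq0$.

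If $B=0$ for almost all $u$, we may take $C=\xi\otimes\xi$ and $b=0$. If not, \eqref{eq:D} shows that $\xi\otimes C$ is a multiple of $C\otimes\xi$, so we may again take $C=\xi\otimes\xi$. Using
\begin{align*}
\sin(2\phi-t)\sin(s-\phi)-\sin t\sin(\lambda-s)&=2\sin2\phi\ n(v)\cos(v-\tfrac\phi2),\\
\sin(s-\phi)+\sin t&=2\,n(u)\cos(v-\tfrac\phi2),
\end{align*}
equation \eqref{eq:D} becomes $bg'n(v)=b'gn(u)$. Hence $b=c\,g\,n$ for a constant $c$.

Now apply \eqref{eq:E} at two values of $v$, distinct modulo $\pi$, with $g'\neq0$. For almost all $u$, $g(u)=0$ would force $L(u,\cdot)=0$ and so $K(u)=0$. We may therefore rescale $K$ so that $g=1$. Then \eqref{eq:E} says that $L(u,v)+c\,\alpha\,q(u)n(v)$ is independent of $u$, at both values of $v$. Hence
\begin{align}
L(u,w)=\ell(w)-c\,\alpha\,q(u)n(w)
\end{align}
for a fixed sinusoid $\ell$, and $\sin(2u)K(u)$ is a trigonometric polynomial. Put $v=\frac\phi2$ in \eqref{eq:G}. Since $n$ and $q$ vanish there, we get $c\,\ell(-u)=\sin(u+\frac{3\phi}2)/\sin\phi$. Thus $c\neq0$, and $cK$ is Solution I with $c\,\xi$ in place of $\xi$.

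\medskip\noindent\textbf{Case 2:} $x=y=0$ for almost all $u$.

\noindent By \eqref{eq:F}, $L(u,w)=k(u)p(w)$ for some function $k$ and a fixed sinusoid $p\neq0$. If $B=0$ for almost all $u$, rescale so that $k=1$. Then \eqref{eq:cr1} and \eqref{eq:cr2} require different values of $\rho$ unless $p(\frac\lambda2)\dot p(\frac\lambda2)=0$. So $P_3=0$, and $K$ is a multiple of an even operator with $C=0$.

Otherwise, \eqref{eq:G} reads
\begin{align}
\big(bk'p(-u)-b'k\,p(-v)\big)C=bb'\sin t\ CGC, \label{eq:Geven}
\end{align}
so $CGC$ is a multiple of $C$. Fixing $v$ with $b'p(-v)\neq0$, we see that $k$ is $b$ times a sinusoid. Since $K(u)\neq0$, we may rescale so that $b=1$ and $k$ is a sinusoid. Lemma \ref{lem:crossing} applies, and \eqref{eq:cr0} gives $\rho=\sin(2\phi-r)$, so \eqref{eq:evencrossing} holds. By \eqref{eq:P1}, equation \eqref{eq:Geven} then gives $CGC=-mP_1C$. Hence $K$ is an even operator.
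\end{proof}

\subsubsection{Sufficiency}

\begin{proposition}\label{prop:suf}
Solutions I and II and all even operators solve the BYBE.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:shift}, we may omit Solution II. Let $\Kh(u)=\sin(2u)K(u)$, and form $E$ from $\Kh$. This is a trigonometric polynomial of degree at most $N$, where $N=2$ for an even operator and $N=3$ for Solution I, and $\Kh(u+\pi)=(-1)^NJ_1\Kh(u)J_1$. Hence $E$ has degree at most $N+4$ in $u$, and by \eqref{eq:period},
\begin{align}
E(u+\pi,v)=(-1)^NJ_2E(u,v)J_2. \label{eq:Eperiod}
\end{align}
In both cases, $B$ is a scalar function times a matrix $C$ with $CGC=\kappa C$. For an even operator $\kappa=-mP_1$, while for Solution I we take $C=\xi\otimes\xi$ and $\kappa=\vartheta(C)=\alpha$.

\medskip\noindent\textbf{Step 1:} crossing and unitarity.

\noindent An even operator satisfies the crossing relations \eqref{eq:crossing} by \eqref{eq:evencrossing}. For Solution I, take $\rho=\sin2\phi+\sin r$. Since $n(u)=\sin(\phi+z)$, equations \eqref{eq:cr0} follow from \eqref{eq:factor}. Moreover, $\vartheta(B)=\alpha\sin(\phi+z)$ and
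\begin{align}
L(u,\tfrac\lambda2)=\frac{\alpha\sin z\sin(\phi+z)}{2\cos\phi},\qquad
\dot L(u,\tfrac\lambda2)=\frac{\alpha\sin z\sin(\phi+z)-2}{2\sin\phi}.
\end{align}
By \eqref{eq:factor}, equations \eqref{eq:cr1} and \eqref{eq:cr2} reduce to $\cos(\phi+z)+\cos(\phi-z)=2\cos\phi\cos z$ and $\sin(\phi+z)+\sin(\phi-z)=2\sin\phi\cos z$, respectively.

Next we check the unitarity relation
\begin{align}
\Kh(u)\Kh(-u)=L(u,u)L(-u,-u). \label{eq:unitarity}
\end{align}
The coefficient of $\sh{\df}{\df}$ is correct by definition. For an even operator, so is that of $\sh{\emp}{\emp}$, because $L$ factorises. The coefficient of $\sh{\bl}{\bl}$ is $\sin2u\,\big(L(-u,-u)-L(u,u)-\kappa\sin2u\big)C$, which is zero by \eqref{eq:P1} at $v=-u$. For Solution I, $q(u)-q(-u)=\sin2u$, so
\begin{align}
L(-u,w)=L(u,w)+\alpha\,n(w)\sin2u. \label{eq:Lminus}
\end{align}
At $w=u$ and $w=-u$, this says that the coefficients of $\sh{\bl}{\emp}$ and $\sh{\emp}{\bl}$ vanish. Using \eqref{eq:Lminus} again, the coefficient of $\sh{\bl}{\bl}$, and the difference between those of $\sh{\emp}{\emp}$ and $\sh{\df}{\df}$, are both multiples of
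\begin{align}
L(u,-u)n(u)-L(u,u)n(-u)-\sin2u.
\end{align}
By \eqref{eq:interp}, this is $\big(L(u,\frac\phi2)-1\big)\sin2u=0$.

\medskip\noindent\textbf{Step 2:} twelve zeros.

\noindent Fix a generic $v$. We claim that $E(u,v)=0$ at $u=\pm v$, $\lambda\pm v$, $0$ and $\frac\pi2$.

At $u=v$, this holds because $R(0)$ is a scalar, and at $u=-v$ it follows from this and \eqref{eq:unitarity}. At $u=\lambda-v$, \eqref{eq:special} and \eqref{eq:crossing} turn both sides of the BYBE into the same multiple of $\Kh(v)\Omega\Omega^*\Kh(v)$. At $u=\lambda+v$, they turn the two sides into equal multiples of $\Omega\Omega^*\Kh(-v)\Kh(v)$ and $\Kh(v)\Kh(-v)\Omega\Omega^*$, which agree by \eqref{eq:unitarity}. At $u=0$, $\Kh(u)$ is a scalar and we use \eqref{eq:inversion}. At $u=\frac\pi2$, $\Kh(u)$ is a multiple of $J_1$. Writing $R(v+\frac\pi2)$ in terms of $R(v-\frac\pi2)$ by \eqref{eq:period}, and using \eqref{eq:inversion}, the two sides become equal multiples of $J_2\Kh(v)$ and $\Kh(v)J_2$, which agree.

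By \eqref{eq:Eperiod}, $E(\cdot,v)$ therefore vanishes at all twelve zeros modulo $2\pi$ of
\begin{align}
\Delta(u,v)=\sin2u\,\sin t\,\sin s\,\sin(\lambda-t)\sin(\lambda-s).
\end{align}

\medskip\noindent\textbf{Step 3:} the leading terms cancel.

\noindent Let $\gamma=e^{4i\phi}$, so that $\beta=-\gamma-\gamma^{-1}$. The coefficients of $e^{2iu}$ in $R(u)$, and of $e^{iNu}$ in $\Kh(u)$, are multiples of
\begin{align}
T=\Pi_0+S-e^{-2i\phi}(\Pi_2+\gamma e),\qquad K_+=a_+\sh{\df}{\df}+a_0\sh{\emp}{\emp}+C\sh{\bl}{\bl}.
\end{align}
Here $a_+=\frac i2m(\sigma-i\tau)^2e^{-i\phi}$ for an even operator, and $a_+=\alpha/(\gamma-1)$ for Solution I. In both cases, using \eqref{eq:P} for the first,
\begin{align}
(\gamma^2-1)a_+=\gamma\,\vartheta(C)+\kappa. \label{eq:braid}
\end{align}
The coefficient of $e^{i(N+4)u}$ in $E$ is a multiple of the commutator of $Y=TK_+T$ with $\Kh(v)$. Write $C$ also for $C\sh{\bl\df}{\bl\df}$. From $eCe=\vartheta(C)e$ and \eqref{eq:braid}, we find
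\begin{gather}
Y=a_0\big(\Pi_0+\sh{\df\emp}{\df\emp}\big)+Y_1+Y_2,\\
Y_1=a_+\sh{\emp\df}{\emp\df}+C\sh{\emp\bl}{\emp\bl},\qquad Y_2=\gamma^{-1}(a_+\Pi_2+C)+eC+Ce-\kappa e.
\end{gather}
Thus $Y$ preserves the occupancy of each node, and is a scalar when the lower node is empty. When the lower node is occupied, we have
\begin{align}
Y_2C=\gamma^{-1}(a_++\kappa)C+CeC=CY_2.
\end{align}
For Solution I, with $X=\xi\sh{\bl\df}{\emp\df}$, we also have
\begin{align}
Y_2X=\gamma^{-1}(a_++\alpha)X+CeX=a_+X+\xi\otimes\xi\otimes\xi\,\sh{\bl\bl}{\emp\bl}=XY_1,
\end{align}
and likewise for the mirror image of $X$. So $Y$ commutes with every term of $\Kh(v)$. The same calculation with $-i$ in place of $i$ removes the coefficient of $e^{-i(N+4)u}$.

Hence $E$ has degree at most $N+3$ in $u$. For an even operator, this is at most five, so $E=0$ by Step 2. For Solution I, it is at most six, so $E(u,v)=\Delta(u,v)Z(v)$ for some meromorphic $Z$.

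\medskip\noindent\textbf{Step 4:} $Z=0$.

\noindent By \eqref{eq:Eperiod}, $Z$ anticommutes with $J_2$. The inversion relation gives $R(-t)E(u,v)=-E(v,u)R(t)$, that is,
\begin{align}
\sin2u\,\sin(\lambda-t)\,R(-t)Z(v)=\sin2v\,\sin(\lambda+t)\,Z(u)R(t). \label{eq:Z}
\end{align}
Setting $t=\lambda$ gives $Z(\Pi_0+U)=0$. Multiplying on the left by $J_2$ gives $Z(\Pi_0-U)=0$, so $Z\Pi_0=ZU=0$. Setting $t=-\lambda$ similarly gives $\Pi_0Z=U^*Z=0$. Hence only the terms $\Pi_1$, $\Pi_2$ and $S$ of $R$ contribute to \eqref{eq:Z}. The first two commute with $J_2$ and the third anticommutes, so the part of \eqref{eq:Z} that commutes with $J_2$ is
\begin{align}
-\sin2u\ SZ(v)=\sin2v\ Z(u)S. \label{eq:SZ}
\end{align}
It follows that $\Pi_1Z\Pi_2=\Pi_2Z\Pi_1=0$. Also $\Pi_2Z\Pi_2=0$, since $J_2\Pi_2=-\Pi_2$. The only shapes left in $Z$ are $\sh{\df\emp}{\emp\df}$, $\sh{\bl\emp}{\emp\bl}$ and their mirror images, and by \eqref{eq:SZ} it suffices to treat the first two.

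Since $\Delta(\frac\phi2,v)\neq0$ for generic $v$, we need only check \eqref{eq:F} and \eqref{eq:G} at $u=\frac\phi2$. There $n$, $q$ and $B$ vanish, and $L(u,w)=\ell(w)$, where $\ell(w)=\sin(\frac{3\phi}2-w)/\sin\phi$. Equation \eqref{eq:F} follows from $\Wr(\ell,n)=\ell(\frac\phi2)=1$. Equation \eqref{eq:G} reads $-\ell(-v)n(v)=\sin(\frac\phi2-v)\sin(v+\frac{3\phi}2)/\sin\phi$, which is true. Hence $Z=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:dilute}.

\section{Discussion}\label{s:discussion}
The ghosts play a small part in the dilute classification. The dimension of $V$, the form of $G$ and the genericity of its entries were used only in Lemma \ref{lem:even}, to list the matrices satisfying \eqref{eq:even}. Propositions \ref{prop:nec} and \ref{prop:suf} therefore hold as stated for any finite set of labels and any matrix $G$ of boundary weights. That is, the solutions are always the multiples of Solution I, Solution II and the even operators. This covers special values of $\alpha_1$, $\alpha_2$ and $\alpha_3$, the generalised dilute ghost algebra of \cite[App.~D]{Ghost}, and the dilute analogue of the label algebra of \cite{Label}. It also matches the pattern in the vertex model, where Lima-Santos \cite{LS} found two families with all entries nonzero, and one with some entries zero.

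We have not treated the values of $\phi$ with $\sin4\phi\sin6\phi=0$, which are also outside the generic setting of \cite{Ghost}. The listed operators remain solutions at such values by continuity, wherever they extend continuously, but we do not claim that the list is then complete.

\end{document}
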